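\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{$Z$-knotted triangulations of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{triangulation, zigzag, Petrie polygon, stellar subdivision}

\begin{abstract}
A zigzag in a triangulation of a closed $d$-manifold is a cyclic sequence of vertices in which any $d+1$ consecutive vertices form a facet and any two consecutive facets are distinct. A triangulation with a single zigzag is called $z$-knotted. Pankov and Tyc proved that every triangulated surface has a $z$-knotted shredding. We show that a triangulation of a connected closed manifold of dimension $d\ge 2$ has a $z$-knotted shredding if and only if $d$ is even or the manifold is non-orientable, and that stellar subdivisions of facets always suffice. More generally, we find all possible numbers of zigzags in shreddings. We also determine how many facets must be shredded in the worst case and, for surfaces, how many vertices must be added.
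\end{abstract}

\maketitle

\section{Introduction}
Take a facet of a simplicial polytope and write its vertices in a row. Delete the first vertex. The remaining vertices lie in exactly one other facet, and we append the new vertex of that facet to the row. Repeating this step, we obtain a periodic sequence. For regular polytopes it is a {\it Petrie polygon} in the sense of Coxeter \cite{Coxeter}. The same rule works in any triangulation of a closed manifold, where the resulting sequences are called {\it zigzags} \cite{DD,DP}, or discrete {\it geodesics} \cite{Knill}. A triangulation is {\it $z$-knotted} if it has only one zigzag up to reversing. On surfaces this property is related to Gauss codes and to the parity of the number of spanning trees \cite[Chapter 17]{GR}.

Pankov and Tyc \cite{PT} proved that a triangulated surface with $m$ zigzags can be made $z$-knotted by retriangulating the interiors of at most $m-1$ faces. Such a modification is called a {\it shredding}. Their proof rests on a list of the seven types of $z$-monodromy of a triangle and on explicit spheres realizing these types. Later, Tyc showed that all seven types occur in chains of tetrahedra \cite{T1}, and he described the $z$-monodromies of $k$-gonal faces \cite{T2}. In higher dimensions, zigzags have been computed for many symmetric polytopes \cite{DD} and for Coxeter complexes \cite{DP}. We know of no earlier result on $z$-knotted subdivisions in dimension greater than two.

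Here we solve the shredding problem in every dimension $d\ge 2$. Theorem \ref{th-main} lists all possible numbers of zigzags in the shreddings of a given triangulation. The answer depends only on orientability and on $d$ modulo $4$. In particular, a $z$-knotted shredding exists unless $d$ is odd and the triangulation is orientable. Theorem \ref{th-facets} concerns the number of shredded facets. For $d\not\equiv1\pmod 4$ it gives an exact criterion and a sharp bound, and for $d\equiv 1\pmod 4$ it shows that there is no bound in terms of the number of zigzags. Theorem \ref{th-surf} says that on a surface $2(m-1)$ new vertices suffice, and that both this number and the number $m-1$ from \cite{PT} are best possible.

In a $d$-dimensional facet, zigzags pair up $(d+1)!$ flags, so a list of cases is no longer practical. We describe the effect of a chain of stellar subdivisions by a group acting on cyclic words (Section 4). The main step is to prove that this group contains the alternating group, or a product of two alternating groups (Section 5). Hence the zigzags passing through a facet can be reconnected almost arbitrarily (Section 6), and the problem becomes one about Euler circuits (Sections 7--9).

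\section{Zigzags in triangulations}
Throughout, $d\ge 2$ and $n=d+1$. Congruences for $d$ are modulo $4$, and permutations are composed from right to left.

By a {\it triangulation} we mean a finite pure $d$-dimensional simplicial complex $\Delta$ in which every ridge (face of dimension $d-1$) lies in exactly two facets and whose dual graph is connected. This includes all simplicial triangulations of connected closed $d$-manifolds. A {\it zigzag} is a periodic sequence of vertices $(x_i)$ such that any $n$ consecutive terms form a facet and $x_{i+n}\ne x_i$ for all $i$. We identify a zigzag with its shifts and its reverse, and write $z(\Delta)$ for the number of zigzags.

A {\it flag} of a facet $F$ is an ordering $x=x_1\dots x_n$ of its vertices. Let $\Omega(F)$ be the set of these flags. Denote by $x'_i$ the vertex which replaces $x_i$ in the other facet containing $F\setminus\{x_i\}$. The formulas
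$$R(x)=x_n\dots x_1,\qquad I(x)=x_{n-1}\dots x_1x'_n$$
define involutions without fixed points. Their product $T=IR$ sends $x$ to $x_2\dots x_nx'_1$, so it moves a flag one step along a zigzag.

Let $G(\Delta)$ be the multigraph whose vertices are the facets, whose half-edges at $F$ are the flags of $F$, and whose edges are the pairs $\{x,Ix\}$. It is the dual graph with every edge replaced by $(n-1)!$ parallel edges. A {\it transition system} is an involution $\mu$ of the flags which has no fixed points and preserves every $\Omega(F)$. The pairs $\{x,\mu x\}$ are its {\it transitions}. They join the edges of $G(\Delta)$ into closed walks, called the {\it circuits} of $\mu$. If we traverse a circuit and record the flags by which it enters facets, we get a cycle of $I\mu$. The two directions give two distinct cycles, interchanged by $\mu$. The zigzags are precisely the circuits of $R$.

Each $\Omega(F)$ splits into two {\it classes}, two flags being in the same class if they differ by an even permutation. An {\it orientation} of $\Delta$ is a choice of a positive class in every facet such that $x_1\dots x_{n-1}x_n$ and $x_1\dots x_{n-1}x'_n$ always have opposite signs. Reversing a word of length $k$ has sign $(-1)^{k(k-1)/2}$. This gives the following.
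\begin{enumerate}
\item[(O)] If $d\equiv3$, then $R$ preserves the classes, and a choice of positive classes is an orientation if and only if $I$ preserves signs. If $d\equiv 1$, then $R$ interchanges the classes, and a choice of positive classes is an orientation if and only if $I$ reverses signs.
\end{enumerate}

\begin{lemma}\label{l-obstr}
Let $\Delta$ be orientable. If $d\equiv3$, then $z(\Delta)\ge2$. If $d\equiv1$, then $z(\Delta)$ is even.
\end{lemma}

\begin{proof}
For $d\equiv 3$, all flags of a zigzag have the same sign by (O).

For $d\equiv1$, it follows from (O) that $z(\Delta)$ is the number of cycles of $T$ on the set of positive flags. This set has $n!f/2$ elements, where $f$ is the number of facets, and $n!f/2$ is divisible by $4$. Let $s$ replace $x_1$ by $x'_1$, let $\rho$ move the first entry to the end, and let $t$ swap the last two entries. Each of these maps reverses signs, and $T=(\rho t)(ts)$. The factor $\rho t$ has odd order $n-1$. The factor $ts$ is an involution without fixed points, so on positive flags it is a product of an even number of transpositions. Thus $T$ is an even permutation of a set of even size, and it has an even number of cycles.
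\end{proof}

For $d=3$, the first assertion is the familiar distinction between left-handed and right-handed Petrie polygons, see \cite[Section 3]{HSW}. We put $z_0=2$ if $d$ is odd and $\Delta$ is orientable, and $z_0=1$ otherwise.

\section{Main results}
Let $F$ be a facet of $\Delta$. Remove one facet from a triangulated PL $d$-sphere, remove $F$ from $\Delta$, and identify the two boundaries by a bijection of their vertices. We say that $F$ has been replaced by a {\it filling}. A {\it shredding of $\Delta$ along} a set of facets $\mathcal F$ is obtained by replacing some or all members of $\mathcal F$ by fillings. It is orientable if and only if $\Delta$ is.

The filling which comes from the boundary of a $(d+1)$-simplex is the {\it stellar subdivision} of $F$. It is the only filling with one new vertex. A filling or a shredding is {\it stacked} if it is obtained by repeated stellar subdivisions of facets.

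\begin{theorem}\label{th-main}
For a triangulation $\Delta$ of dimension $d\ge2$, the numbers of zigzags in the shreddings of $\Delta$ are precisely
\begin{enumerate}
\item[(1)] all positive integers, if $d$ is even or $\Delta$ is non-orientable;
\item[(2)] all integers greater than $1$, if $d\equiv 3$ and $\Delta$ is orientable;
\item[(3)] all positive even integers, if $d\equiv1$ and $\Delta$ is orientable.
\end{enumerate}
Each of these numbers is attained by a stacked shredding. In particular, $\Delta$ has a $z$-knotted shredding if and only if $d$ is even or $\Delta$ is non-orientable.
\end{theorem}

A stacked shredding of the boundary of a simplex is the boundary of a convex polytope. So, for $D\ge3$, a simplicial $D$-polytope with a single Petrie polygon exists if and only if $D$ is odd.

The {\it nodes} of a facet $F$ are the two classes of $\Omega(F)$ if $d\equiv3$. In all other dimensions, $F$ has the single node $\Omega(F)$. Given a set of facets $\mathcal F$, join two zigzags whenever they pass through the same node of a member of $\mathcal F$. Let $c(\mathcal F)$ be the number of components of the resulting graph on the set of zigzags.

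\begin{theorem}\label{th-facets}
Let $\Delta$ be a triangulation of dimension $d\not\equiv 1$.
\begin{enumerate}
\item[(1)] The least number of zigzags in a shredding along $\mathcal F$ is $c(\mathcal F)$. It is attained by a stacked shredding with at most $C_d|\mathcal F|$ new vertices, where $C_d$ depends only on $d$.
\item[(2)] There is a stacked shredding along at most $z(\Delta)-z_0$ facets which has exactly $z_0$ zigzags.
\item[(3)] For every $m\ge z_0$ there is a stacked shredding $\Gamma$ of $\Delta$ with $m$ zigzags such that no shredding of $\Gamma$ along fewer than $m-z_0$ facets has $z_0$ zigzags.
\end{enumerate}
The restriction on $d$ is necessary:
\begin{enumerate}
\item[(4)] If $d\equiv1$, then for every $k$ there is a triangulated $d$-sphere with four zigzags all of whose shreddings along at most $k$ facets have at least four zigzags.
\end{enumerate}
\end{theorem}

Thus, for $d\not\equiv1$, the number of new vertices needed in the worst case is linear in $z(\Delta)$. We determine the exact value only for surfaces.

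\begin{theorem}\label{th-surf}
A triangulated surface with $m$ zigzags can be made $z$-knotted by at most $2(m-1)$ stellar subdivisions, performed inside at most $m-1$ of its faces. For every $m\ge1$, every connected closed surface has a triangulation with $m$ zigzags such that each of its $z$-knotted shreddings changes at least $m-1$ faces and has at least $2(m-1)$ new vertices.
\end{theorem}

\section{$Z$-monodromy}
Let $B$ be a filling of $F$. For a flag $x_1\dots x_n$ of $F$, the ridge $\{x_1,\dots,x_{n-1}\}$ lies in a unique facet $\{x_1,\dots,x_{n-1},v\}$ of $B$. We identify the flag $x_1\dots x_{n-1}v$ with $x_1\dots x_n$. The edges and $R$-transitions inside $B$ form some closed circuits, the {\it inner zigzags}, and $n!/2$ paths whose ends are the flags of $F$. The involution of $\Omega(F)$ which swaps the two ends of each path is the {\it $z$-monodromy} of $B$. For $d=2$ this is a reformulation of the notion introduced in \cite{PT}.

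A shredding of $\Delta$ {\it induces} a transition system on $G(\Delta)$, equal to the $z$-monodromy at each replaced facet and to $R$ at all other facets. Contracting the paths inside the fillings, we obtain the following version of the gluing lemma of \cite{PT}.

\begin{lemma}\label{l-glue}
The zigzags of a shredding are the inner zigzags of its fillings together with the circuits of the induced transition system.
\end{lemma}

If $d\equiv3$, then every $z$-monodromy preserves the classes. To see this, orient the sphere defining $B$. The sign is constant along each path by (O), and $x_1\dots x_{n-1}v$ has the sign opposite to that of the flag $x_1\dots x_n$ of the removed facet.

We now compute the $z$-monodromies of chains of stellar subdivisions. Let $A=\{0,1,\dots,n\}$, and let $X$ be the set of the $n!$ cyclic words in which every letter of $A$ occurs once. For $a\in A$, let $\theta_a$ be the permutation of $X$ which swaps $a$ with the letter following it. Put
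$$\Theta=\langle\theta_a: a\in A\rangle.$$
If the vertices of a facet are labelled by the letters other than $a$, we identify its flag $x_1\dots x_n$ with the cyclic word $(x_1\dots x_na)$. Then $R$ becomes the reversal of cyclic words. We label the vertices of $F$ by $1,\dots,n$, so that $\Omega(F)=X$.

\begin{lemma}\label{l-chain}
For every $g\in\Theta$, the facet $F$ has a stacked filling without inner zigzags whose $z$-monodromy is $gRg^{-1}$. If $g=\theta_{a_1}\dots\theta_{a_t}$ with $a_1=0$ and $a_i\ne a_{i+1}$ for all $i$, then $t$ stellar subdivisions suffice.
\end{lemma}

\begin{proof}
Let $E$ be a facet labelled by the letters other than $a$. Subdivide it and give the new vertex the label $a$. For $b\ne a$, let $E_b$ be the new facet which omits the label $b$. The zigzag entering $E$ by the flag $x=x_1\dots x_n$ runs through the vertices
$$x_1,\dots,x_{n-1},a,x_n,x_1,\dots,x_{n-2}$$
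and then leaves $E$. It passes once through each $E_b$, and enters it by the flag
$$(x_1\dots x_{n-1}a\,x_n)=\theta_a^{-1}x.$$
As $x$ varies, all flags of all new facets occur in this way.

Fix $b$. The parts of these directed paths preceding $E_b$ join each $x\in\Omega(E)$ to $\theta_a^{-1}x\in\Omega(E_b)$, and they cover all transitions in the other new facets. Suppose that $E_b$ is replaced by a filling with $z$-monodromy $\nu$ and without inner zigzags, or that it is left unchanged and $\nu=R$. Then the resulting filling of $E$ has $z$-monodromy $\theta_a\nu\theta_a^{-1}$ and no inner zigzags. The second assertion follows by induction on $t$.

Since $\Theta$ is finite, every $g\in\Theta$ is a product of generators, without inverses, which begins with $\theta_0$. Between two neighbouring factors $\theta_a$ we can insert $(\theta_b\theta_c)^r$, where $a,b,c$ are distinct and $r$ is the order of $\theta_b\theta_c$. So the first assertion follows from the second.
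\end{proof}

For $d=2$, the absence of inner zigzags in such chains was observed by Tyc \cite{T1}.

\section{The group $\Theta$}
Let $X^+$ and $X^-$ be the two classes of $X=\Omega(F)$.

\begin{prop}\label{p-group}
The group $\Theta$ contains $\Alt(X^+)\times\Alt(X^-)$. If $n$ is odd, it contains $\Alt(X)$.
\end{prop}

We use the standard fact that $3$-cycles whose supports form a connected hypergraph on a set generate the alternating group of this set. We also need a form of the usual commutator trick.

\begin{lemma}\label{l-comm}
Let $\alpha,\beta$ be permutations with $\alpha^3=\beta^3=1$, and put $C=\supp\alpha\cap\supp\beta$. Suppose that $\alpha C$ and $\beta C$ are disjoint from $C$. Then, for any $i,j\in\{1,2\}$, the commutator subgroup of $\langle\alpha,\beta\rangle$ contains
$$\prod_{x\in C}(x,\alpha^ix,\beta^jx).$$
If every non-trivial cycle of $\alpha$ meets $C$, then it also contains $\alpha$.
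\end{lemma}

\begin{proof}
The sets $\{x,\alpha x,\alpha^2x,\beta x,\beta^2x\}$, $x\in C$, are distinct orbits of size five. On each of them $\alpha$ and $\beta$ act as $(1,2,3)$ and $(1,4,5)$, which generate the perfect group $A_5$. On the remaining points $\alpha$ and $\beta$ commute. So the commutator subgroup is $A_5$, acting simultaneously on these orbits and trivially elsewhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-group}]
Let $n=3$. Writing $xyz$ for the cyclic word $(xyz0)$, we have
\begin{equation}\label{eq-theta}
\begin{aligned}
\theta_0&=(123,231,312)(132,321,213),&\theta_1&=(123,213,231)(132,312,321),\\
\theta_2&=(123,132,213)(231,321,312),&\theta_3&=(123,312,132)(213,321,231).
\end{aligned}
\end{equation}
Then $\theta_0\theta_1\theta_2=(132,312,231,321,213)$ and $\theta_0\theta_1\theta_2\theta_3=(123,231,132)$. The conjugates of this $3$-cycle by powers of the $5$-cycle generate $\Alt(X)$.

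From now on $n\ge4$. For a word $w$ of at most $n$ distinct letters, let $[w]$ be the set of cyclic words containing $w$ as a block of consecutive letters. If $U\subset A$ has at most $n$ elements, then the sets $[w]$ for different orderings $w$ of $U$ are disjoint. Hence each permutation of the orderings of $U$ acts on $X$: it rewrites the block in the words where $U$ forms a block, and fixes all other words. We write $\langle w_1,w_2,w_3\rangle$ for the permutation of $X$ given by the $3$-cycle $(w_1,w_2,w_3)$. We shall prove the following statement for $4\le k\le n$.
\begin{enumerate}
\item[(P$_k$)] If $w_1,w_2,w_3$ are distinct orderings, of the same parity, of a set of $k$ letters, then $\langle w_1,w_2,w_3\rangle\in\Theta$.
\end{enumerate}

{\it Step 1: two letters.} Fix distinct letters $a,b$. For $0\le j\le n-1$, let $Y_j$ be the set of cyclic words
$$(a\,u_1\dots u_j\,b\,u_{j+1}\dots u_{n-1}).$$
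Let $\varepsilon$ replace every $u_i$ by $u_{i+1}$, with indices modulo $n-1$. Let $\varepsilon_j$ act as $\varepsilon$ on $Y_j$ and trivially elsewhere. Thus $Y_0=[ab]$, and $\varepsilon_0$ moves the block $ab$ over the letter following it.

Applying $\theta_a$ and then $\theta_b$ moves each of $a,b$ over one of the other letters, except on $Y_0$, where the two swaps cancel. Therefore $\theta_b\theta_a=\varepsilon\varepsilon_0^{-1}$. In the same way, $\theta_a\theta_b=\varepsilon\varepsilon_{n-1}^{-1}$. Hence
$$\kappa=\varepsilon_0\varepsilon_{n-1}^{-1}\in\Theta.$$
The permutation $\theta_b$ preserves the cyclic order of the $u_i$ and commutes with $\varepsilon$. It sends $Y_j$ to $Y_{j+1}$, with indices modulo $n$. So we also have
$$h=\varepsilon_0\varepsilon_1^{-1}=\theta_b\kappa^{-1}\theta_b^{-1}\in\Theta.$$

{\it Step 2: three letters.} Take a third letter $c$ and put $\gamma=\varepsilon_0^{-1}\theta_c^{-1}\varepsilon_0\theta_c$. For any further letter $u$, the four factors act on blocks as follows:
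$$\begin{array}{ccccccccc}
cabu&\to&acbu&\to&acbu&\to&cabu&\to&abcu,\\
abcu&\to&abuc&\to&uabc&\to&uacb&\to&uacb,\\
uacb&\to&uabc&\to&ucab&\to&cuab&\to&cabu.
\end{array}$$
All other words are fixed by $\gamma$. Indeed, if a word is in neither $[ab]$ nor $[acb]$, then $\varepsilon_0$ fixes it and its image under $\theta_c$. If it is in $[ab]$ and $c$ is not next to this block, then $\varepsilon_0$ and $\theta_c$ act on disjoint parts of the word. Thus
$$\gamma=\gamma_{abc}=\prod_{u\ne a,b,c}\langle cabu,abcu,uacb\rangle,\qquad \supp\gamma=[cab]\cup[abc]\cup[acb].$$

We claim that $\gamma\in\Theta$. The permutations $\varepsilon_0$, $\theta_c^{-1}\varepsilon_0\theta_c$ and $h$ are supported in $Y_0\cup Y_1$. The permutations $\varepsilon_{n-1}$ and $\theta_c^{-1}\varepsilon_{n-1}\theta_c$ are supported in $Y_{n-2}\cup Y_{n-1}$. These two sets are disjoint because $n\ge4$. Consequently,
$$\kappa^{-1}\theta_c^{-1}\kappa\theta_c=\gamma\delta,$$
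where $\delta$ is supported in $Y_{n-2}\cup Y_{n-1}$. Put $\beta=h\gamma h^{-1}$. Both $\gamma\delta$ and $\beta\delta=h\gamma\delta h^{-1}$ belong to $\Theta$, and $\delta$ commutes with $\gamma$ and $\beta$. So $\Theta$ contains the commutator subgroup of $\langle\gamma,\beta\rangle$.

The support of $\beta$ consists of three sets, which $\beta$ permutes cyclically. The first is $h[abc]=[cab]$. The second is $h[cab]$, whose words contain a block $cuab$; since there are at least five letters, $c$ is not next to $ab$ in these words. The third is $h[acb]$, whose words contain a block $aub$ with $u\ne c$. Therefore $\supp\gamma\cap\supp\beta=[cab]$. This set meets each non-trivial cycle of $\gamma$ and of $\beta$ exactly once. By Lemma \ref{l-comm}, $\gamma_{abc}\in\Theta$ for all distinct $a,b,c$.

{\it Step 3: proof of {\rm(P$_4$)}.} Let $a,b,c,e$ be distinct. We have
$$\supp\gamma_{abc}=[cab]\cup[abc]\cup[acb],\qquad \supp\gamma_{bce}=[ebc]\cup[bce]\cup[bec].$$
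Comparing the neighbours of $b$ and $c$, we see that these supports intersect in $C=[abce]$. (A word in $[cab]\cap[bec]$ would have only four letters.) Also $\gamma_{abc}C\subset[acb]$ and $\gamma_{bce}C\subset[bec]$ are disjoint from $C$. Lemma \ref{l-comm} with $i=j=2$ gives
$$\langle abce,\,cabe,\,aebc\rangle\in\Theta.$$
Here the second word arises from the first by rotating the first three places, and the third by rotating the last three. These rotations generate $A_4$, and the letters are arbitrary. So the $3$-cycles obtained form a connected hypergraph on each parity class of orderings of four given letters. This proves (P$_4$).

{\it Step 4: {\rm(P$_k$)} implies {\rm(P$_{k+1}$)} for $4\le k\le n-1$.} Let $avb$ be a word of $k+1$ distinct letters, where $a,b$ are letters and $v$ is a word. Choose distinct even rearrangements $p,p'$ of $av$ in which $a$ is neither first nor last. Likewise, choose distinct even rearrangements $q,q'$ of $vb$ in which $b$ is neither first nor last. By (P$_k$), the group $\Theta$ contains
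$$\alpha=\langle av,p,p'\rangle\quad\text{and}\quad\beta=\langle vb,q,q'\rangle.$$
In a word from $[p]\cup[p']$, both neighbours of $a$ are letters of $v$. A block which contains both of them and avoids $a$ has length $n>k$. So such a word is not in $\supp\beta$. Similarly, $[q]\cup[q']$ is disjoint from $\supp\alpha$. Hence the two supports intersect in $[avb]$, and Lemma \ref{l-comm} gives
$$\langle avb,\,pb,\,aq\rangle\in\Theta.$$
The rearrangements allowed for $p$ include the $3$-cycles of places $(1,2,j)$, $3\le j\le k$. These generate the alternating group of the first $k$ places. Symmetrically, those allowed for $q$ generate the alternating group of the last $k$ places. Together they generate $A_{k+1}$, and (P$_{k+1}$) follows as in Step 3.

{\it Step 5.} An ordering of $n$ letters determines a unique cyclic word. For a letter $a$, split $X$ into two halves according to the parity of the linear word obtained by rotating $a$ to the last place. By (P$_n$), the group $\Theta$ contains all $3$-cycles within each half. For $a=0$ the halves are $X^+$ and $X^-$, which gives the first assertion.

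If $n$ is odd, then a rotation by one place changes the parity. The parities of a cyclic word with respect to $0$ and to $1$ then agree exactly when the distance from $0$ to $1$ is even. Since two other letters can be swapped, each half for $1$ meets both halves for $0$. So the $3$-cycles in $\Theta$ form a connected hypergraph on $X$.
\end{proof}

\section{Realization Lemma}
For even $d$, we call every transition system {\it coherent}. For $d\equiv3$, a system is {\it coherent} if it preserves each class, and for $d\equiv1$, if it interchanges the two classes of each facet. The system $R$ is coherent by (O).

If $d\equiv1$ and $\mu$ is coherent, then $R\mu$ preserves the classes. We call a facet {\it odd} if $R\mu$ is an odd permutation of one of its classes. The choice of the class does not matter, since $R$ conjugates $R\mu$ to its inverse.

\begin{lemma}\label{l-real}
Let $\mu$ be a coherent transition system, without odd facets if $d\equiv1$. Then $\mu$ is induced by a stacked shredding whose fillings have no inner zigzags. The facets on which $\mu=R$ can be left unchanged, and each other facet needs at most $C_d$ new vertices.
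\end{lemma}

\begin{proof}
By Lemma \ref{l-chain}, it is enough to write the restriction of $\mu$ to $\Omega(F)=X$ as $gRg^{-1}$ with $g\in\Theta$. The alternating group of a set of even size is transitive on its perfect matchings, because the stabilizer of a matching contains a transposition. So for even $d$ and for $d\equiv3$ the claim follows from Proposition \ref{p-group}. For $d\equiv1$, let $g^{-1}$ act as $R\mu$ on $X^+$ and trivially on $X^-$. Then $g\in\Alt(X^+)\subset\Theta$. The involutions $gRg^{-1}$ and $\mu$ agree on $X^+$, and hence everywhere. The constant $C_d$ exists because $X$ has finitely many matchings.
\end{proof}

We use the classical switching of transitions, cf.\ \cite{Kotzig}. If the transitions $\{x,y\}$ and $\{x',y'\}$ at one node belong to different circuits, then replacing them by $\{x,y'\}$ and $\{x',y\}$ {\it merges} these circuits. This preserves coherence, provided that for $d\equiv1$ we name the flags so that $x$ and $x'$ are in the same class.

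\begin{lemma}\label{l-parity}
Let $d\equiv1$, and let $\mu$ be coherent.
\begin{enumerate}
\item[(1)] If the number of odd facets is even, then there is a coherent system without odd facets whose circuits trace the same closed walks in the dual graph as the circuits of $\mu$.
\item[(2)] If $\Delta$ is orientable, then the number of odd facets has the same parity as the number of circuits.
\item[(3)] If $\Delta$ is non-orientable and some circuit crosses every ridge, then there is a coherent system with the same number of circuits and with an even number of odd facets.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be a transposition within a class of a facet $F$. Then $\tau\mu\tau$ is coherent, and $R\tau\mu\tau=R\mu\tau$ on this class. So conjugation by $\tau$ changes the parity of $F$ and of no other facet.

(1) For adjacent facets $F,F'$, take distinct flags $x,x'$ in one class of $F$ such that $Ix,Ix'\in\Omega(F')$. Then $Ix$ and $Ix'$ are also in one class. Conjugating $\mu$ by $(x,x')(Ix,Ix')$ merely exchanges two parallel edges in the circuits, and it changes the parities of $F$ and $F'$. Pair up the odd facets and do this along a path joining each pair.

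(2) The circuits correspond to the cycles of $I\mu=T\cdot R\mu$ on the positive flags. The number of these flags is even, and $T$ is an even permutation of them by the proof of Lemma \ref{l-obstr}. The assertion follows by taking signs.

(3) Traverse the given circuit. Suppose that it enters each facet by flags of one class only, and declare these classes positive. The circuit leaves each facet by negative flags and crosses every ridge. So $I$ reverses signs on one edge over each ridge, and hence on all edges. By (O), this is an orientation, a contradiction.

Thus the circuit enters some facet by flags $x,x'$ of different classes. Put $y=\mu x$ and $y'=\mu x'$. Replacing $\{x,y\},\{x',y'\}$ by $\{x,x'\},\{y,y'\}$ reverses the part of the circuit from $y$ to $x'$, and so keeps the number of circuits. This operation is the conjugation by $(y,x')$, a transposition within a class. We apply it if the number of odd facets is odd.
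\end{proof}

\section{Proof of Theorem \ref{th-main}}
Lemma \ref{l-obstr} shows that no other numbers occur. Let $m$ be one of the listed numbers.

Let $N(\Delta)$ be the graph obtained from $G(\Delta)$ by splitting every vertex into its nodes, and let $r$ be the number of its components. For $d\not\equiv3$ we have $N(\Delta)=G(\Delta)$ and $r=1$. For $d\equiv3$, property (O) shows that, up to parallel edges, $N(\Delta)$ is the orientation double cover of the dual graph. So $r=z_0$ whenever $d\not\equiv1$.

A {\it digon} is a circuit of length two. For any two adjacent facets there is a digon through them with coherent transitions: take two parallel edges of $N(\Delta)$, starting in different classes if $d\equiv1$.

Put $t=m-r$. After some stellar subdivisions we may assume that there are at least $t$ facets. Subdivide $t$ of them once more, and in each of these choose a digon through two of the new facets. We continue to write $\Delta$ for the subdivided triangulation. The digons pass through disjoint pairs of facets. Deleting their edges does not disconnect any component of $N(\Delta)$. For $d=2$, this is because the third new face is adjacent to the two chosen ones. For $d\ge3$, it is because the edges of $N(\Delta)$ come in bundles of at least $(n-1)!/2\ge3$ parallel edges.

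Extend the transitions of the digons to a coherent system. This is possible since every node has an even number of remaining half-edges, equally many in both classes if $d\equiv1$. Merge the circuits other than the chosen digons for as long as two of them share a node. In the end, each component of $N(\Delta)$ contains exactly one such circuit. So we have a coherent system with $t+r=m$ circuits.

If $d\equiv1$, we remove the odd facets using Lemma \ref{l-parity}. In the orientable case $m$ is even, so parts (2) and (1) apply. In the non-orientable case the circuit different from the digons crosses every ridge, so parts (3) and (1) apply. In all dimensions, Lemmas \ref{l-real} and \ref{l-glue} now give a stacked shredding with exactly $m$ zigzags. \qed

\begin{rem}{\rm
Deza and Dutour \cite[Section 2]{DD} conjectured that zigzags in odd-dimensional complexes have no self-intersections. In our terms, this means that no zigzag contains two flags $x_1x_2x_3\dots x_n$ and $x_2x_1x_3\dots x_n$. For orientable triangulations with $d\equiv3$ this is true by (O). In all other odd-dimensional cases with $d\ge3$, the construction above with $m=z_0$ produces a facet met by only one zigzag. So the conjecture fails on every non-orientable triangulable closed manifold of odd dimension. It also fails for simplicial polytopes of dimensions $6,10,14,\dots$.
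}\end{rem}

\section{Proof of Theorem \ref{th-facets}}
(1) Let $\mu$ be induced by a shredding along $\mathcal F$. It preserves every node, and it equals $R$ outside $\mathcal F$. Hence, for each of the $c(\mathcal F)$ components, the set of flags on the zigzags of this component is invariant under $I$ and $\mu$. So $\mu$ has at least $c(\mathcal F)$ circuits, and Lemma \ref{l-glue} gives the lower bound.

Conversely, start from $R$ and merge circuits at nodes of members of $\mathcal F$ for as long as possible. We get a coherent system with $c(\mathcal F)$ circuits which equals $R$ outside $\mathcal F$. Now apply Lemma \ref{l-real}.

(2) We have $c(\emptyset)=z(\Delta)$. For the set of all facets, $c$ is the number $z_0$ of components of $N(\Delta)$. So, if $c(\mathcal F)>z_0$, then some node meets zigzags from two different components, and adding its facet to $\mathcal F$ decreases $c$. After at most $z(\Delta)-z_0$ steps we reach $c(\mathcal F)=z_0$, and (1) applies.

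(3) Let $\Gamma$ be the shredding constructed in Section 7. It has $m-z_0$ zigzags coming from the digons. Each of them misses some facet, and no facet of $\Gamma$ meets two of them. If fewer than $m-z_0$ facets are changed, then one of these zigzags survives. But in a triangulation with $z_0$ zigzags, every zigzag covers a whole component of the graph $N$, and so meets every facet.

(4) Take copies of the boundary of the $(d+1)$-dimensional cross-polytope, numbered $0,\dots,2k+4$. Form their connected sum $\Delta$ in a row, using two opposite facets in each intermediate copy. Let $V_i$ be the set of facets of $\Delta$ from the $i$th copy. Each $V_i$ is connected in the dual graph and is adjacent only to $V_{i\pm1}$. Let $H_i$ be the subgraph of $G(\Delta)$ formed by the edges inside $V_i$ and the edges between $V_i$ and $V_{i+1}$. It is connected, and at every facet it has equally many half-edges in both classes.

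Choose three digons, inside $V_0$, $V_{k+2}$ and $V_{2k+4}$. As in Section 7, join the remaining edges of each $H_i$ into one circuit with coherent transitions. For each $i\ge1$, merge the circuits of $H_{i-1}$ and $H_i$ by one switching at a facet of $V_i$. We obtain a coherent system with four circuits such that
\begin{enumerate}
\item[$(*)$] for each $i\ge1$, exactly two transitions join $H_{i-1}$ to $H_i$, and they are at a facet of $V_i$.
\end{enumerate}
By parts (2) and (1) of Lemma \ref{l-parity}, we may assume that there are no odd facets; this keeps the positions of the digons and the property $(*)$. Lemma \ref{l-real} gives a shredding $\Gamma$ of $\Delta$ with four zigzags.

Let $\Gamma'$ be a shredding of $\Gamma$ along at most $k$ facets. We view it as a shredding of $\Delta$. There are indices $0<i<k+2<j<2k+4$ such that $\Gamma$ and $\Gamma'$ agree inside $V_i$ and $V_j$. By $(*)$, the subgraph $L=H_0\cup\dots\cup H_{i-1}$ is tied to the rest by just two transitions. So, in $\Gamma'$, the subgraph $L$ and the fillings in $V_0,\dots,V_{i-1}$ carry one path joining these two transitions and some number $\ell$ of closed zigzags.

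Make only those changes of $\Gamma$ which lie in $V_0,\dots,V_{i-1}$. The resulting sphere has $\ell+3$ zigzags: these $\ell$, the one through the two transitions, and the two other digons. By Lemma \ref{l-obstr}, $\ell$ is odd, so $\ell\ge1$. In the same way, $\Gamma'$ has a zigzag confined to $H_j\cup\dots\cup H_{2k+4}$ and the fillings beyond $V_j$. The zigzag through the two transitions at $V_i$ is a third one. Since $z(\Gamma')$ is even, it is at least four. \qed

\section{Connected sums on surfaces: proof of Theorem \ref{th-surf}}
Let $d=2$. We write an involution of $\Omega(F)$ as a set of pairs. By Lemma \ref{l-chain} and \eqref{eq-theta}, the $z$-monodromies for zero, one and two stellar subdivisions include
\begin{align*}
R&=\{123|321,\ 132|231,\ 213|312\},\\
S=\theta_0R\theta_0^{-1}&=\{123|132,\ 213|231,\ 312|321\},\\
Q=\theta_0\theta_2R(\theta_0\theta_2)^{-1}&=\{123|321,\ 132|213,\ 231|312\}.
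\end{align*}

\subsection{The upper bound}
This bound can also be read from the table of $z$-monodromies in \cite[Section 6]{T1}; we give a direct argument.

If there is more than one zigzag, then some face $F$ meets at least two. The parts of these zigzags outside $F$ define a matching $M$ of $\Omega(F)$. Two perfect matchings of six points form a single cycle exactly when they have no common pair. So $M$ shares a pair with $R$, and after relabelling the vertices we may assume that this pair is $213|312$. There are three such matchings. Two of them, namely $R$ and $\{213|312,\ 123|231,\ 132|321\}$, have no pair in common with $S$. The third one, $\{213|312,\ 123|132,\ 231|321\}$, has no pair in common with $Q$.

Thus at most two stellar subdivisions inside $F$ merge all zigzags through $F$. After at most $m-1$ such steps the triangulation is $z$-knotted.

\subsection{The lower bound}
Let $O$ be an octahedron with opposite faces $U$ and $W$. We call its other six faces {\it lateral}. It has four zigzags. One of them, $Z$, passes only through lateral faces, and each of the other three passes once through $U$. So the matching $M$ at $U$ is $R$, and we get the first of the following two facts.
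\begin{enumerate}
\item[(a)] If $R$ is replaced by $S$ at $U$, then there are two circuits, and one of them is $Z$.
\item[(b)] If $R$ is replaced by $S$ at any set of faces of $O$, then the number of circuits is even.
\end{enumerate}
To prove (b), colour the vertices of $O$ properly by $\mathbb Z_3$, and call a flag positive if its colours are $i,i+1,i+2$. Each of $I,R,S$ reverses these signs. So the circuits of such a system $\mu$ correspond to the cycles of $I\mu=T\cdot R\mu$ on positive flags. On the positive flags of a face, $RS$ is a $3$-cycle. Hence the number of circuits has the same parity as $z(O)=4$.

Take a triangulation of the given surface with at least $m$ faces. To each of $m-1$ faces, glue an octahedron $O'$. To the opposite face of $O'$, glue a copy of $O$ along $W$. Denote the result by $\Delta$. It contains $m-1$ discs with disjoint interiors, each made of the six lateral faces of $O'$ and seven faces of $O$. Number the lateral faces of $O'$ cyclically as $F_1,\dots,F_6$, so that $F_1,F_3,F_5$ contain the edges $e_1,e_3,e_5$ of $W$, respectively.

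In each disc we prescribe some transitions. We take $S$ at $U$ and $R$ at the lateral faces of $O$. In $G(O)$, the face $W$ has three $R$-transitions, one for each pair of its edges. The transition for $e_1,e_3$ joins two edges of $G(O)$ which in $G(\Delta)$ end at $F_1$ and $F_3$. We join these two edges by a path through $F_1,F_2,F_3$. In the same way, we imitate the transition for $e_3,e_5$ by a path through $F_3,F_4,F_5$. By (a), the prescribed transitions in this disc form the circuit $Z$ and a single path from $F_1$ to $F_5$.

In every disc, delete $Z$ and replace this path by one edge. The remaining graph, without the faces of the copies of $O$, has even degrees. It is connected, since consecutive faces $F_i$ are still joined by at least one edge. An Euler circuit of this graph completes the prescribed transitions to a system with exactly $m$ circuits. By Lemma \ref{l-real}, this system is induced by a shredding $\Gamma$ with $m$ zigzags, in which the lateral faces of the copies of $O$ are unchanged.

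Consider a shredding of $\Gamma$ which has at most one new vertex in one of the discs. If no lateral face of the corresponding $O$ is changed, then $Z$ survives. Otherwise, the only change in this disc is the stellar subdivision of one lateral face of $O$. By (b), the system on $G(O)$ with $S$ at this face and at $U$ has at least two circuits. One of them avoids the transition for $e_5,e_1$ at $W$. The other two transitions at $W$ are imitated inside the disc, so this circuit gives a zigzag contained in the disc.

In both cases some zigzag misses all faces outside the disc, and the shredding is not $z$-knotted. Therefore a $z$-knotted shredding of $\Gamma$ changes a face and has at least two new vertices in each of the $m-1$ discs. \qed

\end{document}
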